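\documentclass[12pt,oneside]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\def\L{\mathcal{L}}
\DeclareMathOperator{\wt}{wt}

\title[Growth functions of Lie algebras]{A characterization of the growth functions of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the growth functions of finitely generated Lie algebras over an arbitrary field. Up to bi-Lipschitz equivalence, they are the bounded functions and the increasing submultiplicative functions. We also give a complete characterization up to the finer equivalence in which only the argument is rescaled, and show that Lie superalgebras and Jordan superalgebras have the same growth functions. In particular, every Lie algebra of at least quadratic growth grows like an associative algebra. This extends a theorem of Greenfeld from polynomial growth to all growth rates.
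\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an algebra, associative or not, over a field $\Bbbk$, and suppose that $A$ is generated by a finite set $X$. Its \emph{growth function} $\gamma_A(n)$ is the dimension of the span of all products of at most $n$ elements of $X$. Two equivalence relations on non-decreasing functions are used to remove the dependence on $X$. We write $f\preceq g$ if $f(n)\leq Kg(Kn)$ for some $K\in\mathbb{N}$ and all $n$, and call $f,g$ \emph{bi-Lipschitz equivalent}, $f\sim g$, if $f\preceq g\preceq f$. The finer relation $f\approx g$ requires that $f(n)\leq g(Kn)$ and $g(n)\leq f(Kn)$ for some $K$ and all large $n$. The $\approx$-class of $\gamma_A$ is already an invariant of $A$. The \emph{inverse problem} for a class of algebras asks which functions occur as their growth functions.

\medskip

For associative algebras the answer is known. Write $f'(n)=f(n)-f(n-1)$. Bell and Zelmanov \cite{BZ} proved that, up to $\approx$, the growth functions of associative algebras are the constant functions, the linear functions, and the functions satisfying
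\[
f'(n)\geq n+1\quad\text{and}\quad f'(m)\leq f'(n)^2\qquad (n\leq m\leq 2n).
\]
The first inequality reflects Bergman's gap theorem \cite[Theorem~2.5]{KL}. Greenfeld \cite[Theorem~1.2]{G} showed that, up to $\sim$, this last class consists of the increasing functions $f\succeq n^2$ which are \emph{submultiplicative}, that is, $f(m+n)\leq f(m)f(n)$. He also showed that Jordan algebras have the same growth functions as associative algebras up to $\sim$.

\medskip

For Lie algebras, many realization results are available. Petrogradsky \cite{Pe} obtained the growth rates $n^\alpha$ for all real $\alpha\geq 1$, so there is no Bergman gap. Associative growth functions can be transferred to Lie algebras (see \cite{AA} and \cite[\S1]{G}), which accounts, up to $\sim$, for all increasing submultiplicative $f\succeq n^2$. Simple Lie algebras of intermediate growth and nil Lie algebras of oscillating growth were constructed in \cite{GSimple,GZ}. The closest predecessor of this paper is \cite[Theorem~1.1]{G}, which realizes every increasing polynomially bounded function up to $\sim$.

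Much less was known about necessary conditions. In \cite[\S3.3]{G}, Greenfeld uses the growth of the universal enveloping algebra to exclude a certain increasing function of order $O(\exp(n^{3/4}))$. He observes that this method cannot exclude anything below $\exp(\sqrt n)$, and asks about further constraints that might lead to a characterization.

We solve the inverse problem for Lie algebras, with no restriction on the growth rate or on the field. Throughout, `increasing' means strictly increasing.

\begin{thm}\label{thm:coarse}
Over any field, the following two classes of functions are the same up to bi-Lipschitz equivalence:
\begin{itemize}
\item growth functions of non-zero finitely generated Lie algebras;
\item bounded non-decreasing functions and increasing submultiplicative functions $\mathbb{N}\to\mathbb{N}$.
\end{itemize}
\end{thm}

We deduce this from a characterization up to $\approx$, which is the Lie counterpart of the Bell--Zelmanov theorem. Condition (b) below is tested on the given function itself, without first choosing a good representative of its class.

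\begin{thm}\label{thm:fine}
Let $\Bbbk$ be any field and let $f\colon\mathbb{N}\to\mathbb{N}$ be increasing. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $f\approx\gamma_L$ for some finitely generated Lie algebra $L$ over $\Bbbk$.
\item There is an integer $C\geq 2$ such that, for all large $n$ and all $m\geq n$,
\begin{equation}\label{eq:adm}
f(m)-f(Cn)\leq\bigl(f(C^2n)-f(n)\bigr)^{Cm/n}.
\end{equation}
\item $f\approx g$ for some increasing $g\colon\mathbb{N}\to\mathbb{N}$ such that $g'(m)\leq(g'(n)+n)^2$ whenever $n\leq m\leq 2n$.
\item $f(n)+n^2\approx\gamma_A(n)$ for some finitely generated associative algebra $A$ over $\Bbbk$.
\end{enumerate}
When these hold, $L$ can be chosen to be graded and generated by two elements of degree one.
\end{thm}

The necessity of the conditions in both theorems comes from the following inequality.

\begin{thm}\label{thm:ineq}
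Let $\gamma$ be the growth function of a Lie algebra $L$ with respect to any finite generating set. Then, for all $m\geq n\geq 1$,
\[
\gamma(m)-\gamma(n-1)\leq\bigl(1+\gamma(2n-1)-\gamma(n-1)\bigr)^{2m/n}.
\]
In particular, if $L$ is infinite-dimensional then $\gamma(m)\leq\gamma(2n)^{2m/n}$.
\end{thm}

Thus Bergman's gap is the only difference between Lie growth and associative growth. It also follows that the polynomial bound in \cite[Theorem~1.1]{G} cannot be relaxed at all.

\begin{cor}\label{cor:main}
\leavevmode
\begin{enumerate}
\item If $L$ is a finitely generated Lie algebra and $\gamma_L\succeq n^2$, then $\gamma_L\sim\gamma_A$ for some finitely generated associative algebra $A$.
\item Every increasing polynomially bounded function $\mathbb{N}\to\mathbb{N}$ is $\approx$-equivalent to the growth function of a finitely generated Lie algebra.
\item If $g\colon\mathbb{N}\to\mathbb{N}$ is increasing and not polynomially bounded, then some increasing $f\leq g$ is not $\sim$-equivalent to the growth function of any finitely generated Lie algebra.
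\end{enumerate}
\end{cor}

Petrogradsky and Shestakov \cite{PS} used a doubling of Lie algebras to show that Jordan superalgebras have no Bergman gap either. Through the same doubling, all increasing polynomially bounded functions are realized by Jordan superalgebras up to $\sim$ \cite[\S4]{G}. Our last theorem settles the inverse problem for superalgebras.

\begin{thm}\label{thm:super}
Suppose that $\operatorname{char}\Bbbk\neq 2$. Up to $\approx$, the infinite-dimensional finitely generated Lie algebras, Lie superalgebras and Jordan superalgebras over $\Bbbk$ have the same growth functions, namely those described in Theorem \ref{thm:fine}.
\end{thm}

\subsection*{Methodology and attribution}
The proof of Theorem \ref{thm:ineq} uses the fact that standard monomials are closed under division, an idea going back to Macaulay \cite{Mac}. The new point is to apply it to the abelianization of a term of the lower central series.

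Sparse words, and the greedy choice of their sparsity, are due to Bell and Zelmanov \cite[\S\S3--4]{BZ}; Greenfeld \cite{G} uses the same words to build modules over Lie algebras. We apply a greedy procedure directly to quotients of the free Lie algebra, on long blocks of degrees, and interpolate so as to meet the target exactly. The replacement of a function by a submultiplicative minorant has a counterpart in Step II of \cite[\S4]{G}, and the generators of the multiplication algebra in Section \ref{sec:Jordan} are the classical ones used in Step I there.

\section{Preliminaries}

We write $\mathbb{N}=\{1,2,\dots\}$ and put $f(0)=0$ for every function $f$ on $\mathbb{N}$. Algebras need not be unital, and the empty product is not counted in $\gamma_A$. An increasing $f\colon\mathbb{N}\to\mathbb{N}$ satisfies $f(m)-f(n)\geq m-n$ for $m\geq n$; in particular $f\approx f+1$.

Superalgebras are considered only in characteristic different from two, and their generators are taken to be even or odd. In a graded superalgebra, `homogeneous' refers to both degree and parity. Filtering a Lie or Jordan (super)algebra by the length of products gives an associated graded algebra. It is generated in degree one, has the same growth function, and satisfies the defining multilinear identities, which are the only ones we use. In a graded Lie (super)algebra generated in degree one we have $L_{i+1}=[L_1,L_i]$. Hence the growth function of an infinite-dimensional Lie (super)algebra is increasing, and the same reasoning applies to associative algebras.

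A set of words is \emph{hereditary} if it contains all non-empty subwords of its members. Such a set is a basis of a monomial algebra, in which all other words are zero.

Call $f\colon\mathbb{N}\to\mathbb{N}$ \emph{admissible} if it is increasing and satisfies condition (b) of Theorem \ref{thm:fine}. For fixed $m$ and $n$, inequality \eqref{eq:adm} remains true when $C$ is enlarged. We will use Bernoulli's inequality in the form
\begin{equation}\label{eq:Bern}
m\leq(1+n)^{m/n}\leq\bigl(f(4n)-f(n)\bigr)^{m/n}\qquad(m\geq n,\ f\text{ increasing}).
\end{equation}

\begin{lem}\label{lem:adm}
An increasing function $f\colon\mathbb{N}\to\mathbb{N}$ is admissible in each of the following cases.
\begin{enumerate}
\item $f\approx g$ for some admissible $g$.
\item $f'(n)\leq g'(n)\leq K(f'(n)+n)$ for some admissible $g$, some constant $K$ and all $n\geq 2$.
\item $f'(m)\leq f'(n)^2$ whenever $n\leq m\leq 2n$.
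\end{enumerate}
\end{lem}

\begin{proof}
In (1) and (2), let $C$ be a constant for $g$ in \eqref{eq:adm}, let $n$ be large and let $m\geq n$.

(1) If $K$ witnesses $f\approx g$, then
\begin{align*}
f(m)-f(CK^2n)&\leq g(Km)-g(CKn)\\
&\leq\bigl(g(C^2Kn)-g(Kn)\bigr)^{Cm/n}\leq\bigl(f(C^2K^2n)-f(n)\bigr)^{Cm/n}.
\end{align*}
So the constant $CK^2$ works for $f$.

(2) Put $W=f(C^2n)-f(n)\geq n$. Then $g(C^2n)-g(n)\leq K(W+C^4n^2)\leq W^3$. For $m\geq Cn$ we get $f(m)-f(Cn)\leq g(m)-g(Cn)\leq W^{3Cm/n}$, and for $m<Cn$ the left-hand side is negative. So the constant $3C$ works.

(3) Iterating the hypothesis gives $f'(j)\leq f'(t)^{2j/t}$ for all $j\geq t$. Take $t=n+1$ and put $W=f(4n)-f(n)\geq f'(n+1)$. By \eqref{eq:Bern}, $f(m)-f(n)\leq mW^{2m/n}\leq W^{3m/n}$. So the constant $3$ works.
\end{proof}

The next observation will supply submultiplicative functions.

\begin{fact}\label{fact}
Let $F\colon\mathbb{N}\to\mathbb{R}$ satisfy $F(1)\geq 2$ and, for all $n$,
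\[
\min\{F(n)+1,\,F(n)^{1+1/n}\}\leq F(n+1)\leq\max\{F(n)+1,\,F(n)^{1+1/n}\}.
\]
Then $F(n)+1\leq F(n+1)\leq F(n)^{1+1/n}$ for all $n$, and $\lceil F\rceil$ is increasing and submultiplicative.
\end{fact}

\begin{proof}
For $t\geq n+1$ we have $(1+1/t)^n\leq(1+1/n)^n\leq n+1\leq t$, that is, $t+1\leq t^{1+1/n}$. The stated inequalities, together with $F(n)\geq n+1$, follow by induction. Thus $F(n)^{1/n}$ is non-increasing, so $F(m+n)\leq F(m)F(n)$. This inequality and $F(n+1)\geq F(n)+1$ both pass to $\lceil F\rceil$.
\end{proof}

\section{Lie algebras}

\subsection{An upper bound}
We begin with Theorem \ref{thm:ineq}.

\medskip

\noindent\emph{Proof Sketch.}
Let $L$ be graded and let $I$ be the sum of its components of degree at least $n$. The ideal $I$ acts trivially on $I/[I,I]$, so this module is spanned by ordered monomials in operators of degree \emph{less than $n$}, applied to generators. The standard monomials form a basis which is closed under division. Since all the operators have small degree, a standard monomial of degree $m$ splits into $O(m/n)$ standard monomials of degree less than $n$. These pieces are counted by the components of $L$ in degrees between $n$ and $2n$, so the size of the enveloping algebra never enters the estimate. Finally, $I$ is generated by a lift of $I/[I,I]$, and a bracket of degree $m$ involves at most $m/n$ of these generators.

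\medskip

For use in Section \ref{sec:Jordan}, we allow superalgebras and generators of higher degree.

\begin{prop}\label{prop:key}
Let $L=\bigoplus_{i\geq1}L_i$ be a graded Lie algebra or Lie superalgebra with finite-dimensional components, generated by $L_1+\dots+L_c$. Let $m\geq n\geq 1$ and put $D=\sum_{i=n}^{2n+c-2}\dim L_i$. Then
\[
\sum_{i=n}^{m}\dim L_i\leq(1+D)^{2m/n}.
\]
\end{prop}

\begin{proof}
Let $I=\bigoplus_{i\geq n}L_i$ and $M=I/[I,I]$. Then $M$ is a graded $L$-module annihilated by $I$. For $i\geq n+c$ we have $L_i=\sum_{e=1}^c[L_e,L_{i-e}]$, with all $L_{i-e}\subseteq I$. Hence $M$ is generated as a module by $M_n+\dots+M_{n+c-1}$. Fix a homogeneous basis $v_1,\dots,v_p$ of this space.

\smallskip
\noindent\emph{Step I: a basis closed under division.}
Let $z_1,\dots,z_r$ be a homogeneous basis of $L_1+\dots+L_{n-1}$, and let $Z_i$ be the operator by which $z_i$ acts on $M$. For $\alpha\in\mathbb{Z}_{\geq0}^r$ put
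\[
Z^\alpha=Z_1^{\alpha_1}\cdots Z_r^{\alpha_r},\qquad|\alpha|=\sum_i\alpha_i,\qquad\wt(\alpha)=\sum_i\alpha_i\deg z_i,
\]
and let $\varepsilon_1,\dots,\varepsilon_r$ be the unit vectors. Since $I$ acts as zero, the (super)commutator of any two of the $Z_i$ is a linear combination of $Z_1,\dots,Z_r$. The usual straightening argument therefore gives
\begin{equation}\label{eq:straight}
Z_iZ^\alpha=\pm Z^{\alpha+\varepsilon_i}+\bigl(\text{a linear combination of the $Z^\beta$ with $|\beta|\leq|\alpha|$}\bigr).
\end{equation}
In particular, the elements $Z^\alpha v_j$ span $M$.

Order the pairs $(\alpha,j)$ first by $|\alpha|$, then lexicographically by $\alpha$, and then by $j$. Every pair has finitely many predecessors, and adding $\varepsilon_i$ to the first entry preserves the order. Call $(\alpha,j)$ \emph{standard} if $Z^\alpha v_j$ is not in the span of the $Z^\beta v_l$ with $(\beta,l)<(\alpha,j)$. The elements $Z^\alpha v_j$ with $(\alpha,j)$ standard form a homogeneous basis $\mathcal{B}$ of $M$.

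Suppose that $(\alpha,j)$ is not standard, and apply $Z_i$ to a relation witnessing this. By \eqref{eq:straight}, $Z^{\alpha+\varepsilon_i}v_j$ is a combination of elements $Z^{\beta+\varepsilon_i}v_l$ with $(\beta,l)<(\alpha,j)$ and of elements $Z^\beta v_l$ with $|\beta|\leq|\alpha|$. So $(\alpha+\varepsilon_i,j)$ is not standard either. Consequently,
\begin{equation}\label{eq:div}
\text{if $(\alpha,j)$ is standard and $\beta\leq\alpha$ coordinatewise, then $(\beta,j)$ is standard.}
\end{equation}

\smallskip
\noindent\emph{Step II: counting the basis.}
Call a standard pair $(\alpha,j)$ \emph{short} if $\wt(\alpha)<n$. The corresponding basis elements have degrees in $[n,2n+c-2]$, so there are at most $D$ short pairs. Say that an element of $\mathcal{B}$ has \emph{level} $s\geq1$ if its degree lies in $[sn,(s+1)n)$. We claim that
\begin{equation}\label{eq:level}
\text{at most $D^{2s-1}$ elements of $\mathcal{B}$ have level $s$.}
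\end{equation}
Let $Z^\alpha v_j\in\mathcal{B}$ have level $s$. Since $\deg v_j\geq n$, we have $\wt(\alpha)<sn$. Every $\varepsilon_i$ has weight less than $n$, so we can write $\alpha=\alpha^{(1)}+\dots+\alpha^{(q)}$ with all summands in $\mathbb{Z}_{\geq0}^r$ and of weight less than $n$. Take $q$ minimal. Then any two summands have total weight at least $n$, as otherwise they could be merged. If $q\geq 2s$, this would give $\wt(\alpha)\geq sn$. So $q\leq 2s-1$, and after appending zero vectors we have exactly $2s-1$ summands. By \eqref{eq:div}, every $(\alpha^{(i)},j)$ is a short pair. These $2s-1$ pairs determine $(\alpha,j)$, which proves \eqref{eq:level}.

\smallskip
\noindent\emph{Step III: from $M$ to $I$.}
Lift $\mathcal{B}$ to a set of homogeneous elements of $I$. By induction on the degree, these elements generate $I$, so $I$ is spanned by their left-normed brackets. Put $k=\lfloor m/n\rfloor$. If such a bracket has degree at most $m$ and its entries have levels $s_1,\dots,s_t$, then $s=s_1+\dots+s_t\leq k$. For given $s$ and $t$ there are $\binom{s-1}{t-1}$ sequences of levels, and by \eqref{eq:level} each accounts for at most $D^{2s-t}$ brackets. Therefore
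\begin{align*}
\sum_{i=n}^m\dim L_i&\leq\sum_{s=1}^k\sum_{t=1}^s\binom{s-1}{t-1}D^{2s-t}=\sum_{s=1}^kD^s(1+D)^{s-1}\\
&\leq\sum_{j=0}^{2k-2}D(1+D)^j=(1+D)^{2k-1}-1.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
The first inequality is Proposition \ref{prop:key} with $c=1$, applied to the associated graded algebra. For $a\geq0$ and $b,e\geq1$ we have $a+b^e\leq(a+b)^e$. Hence $\gamma(m)\leq(1+\gamma(2n-1))^{2m/n}$. If $L$ is infinite-dimensional, then $1+\gamma(2n-1)\leq\gamma(2n)$.
\end{proof}

\begin{cor}\label{cor:nec}
The growth function $\gamma$ of an infinite-dimensional finitely generated Lie algebra or Lie superalgebra is admissible, with $C=2$.
\end{cor}

\begin{proof}
We may assume that the algebra is graded and generated in degree one, and that $m>n$. Apply Proposition \ref{prop:key} with $n+1$ in place of $n$. Since $1+\gamma(2n+1)\leq\gamma(4n)$, we obtain $\gamma(m)-\gamma(n)\leq(\gamma(4n)-\gamma(n))^{2m/n}$.
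\end{proof}

\subsection{Lie algebras of prescribed growth}
We now realize every admissible function and prove Theorem \ref{thm:fine}.

\medskip

\noindent\emph{Proof Sketch.}
We use a chain of successively smaller quotients of the free Lie algebra on two generators. The $d$-th quotient grows linearly up to degree $d$, and afterwards exponentially, at a rate comparable to $\log(d+1)/d$. We follow one member of the chain for as long as its growth stays below $f$. When forced to move further along the chain, we do so in such a way that the growth function meets $f$ exactly. If moves are frequent, we stay close to $f$. If there has been no move for a long time, then the last move shows that a certain increment of $f$ was small. Admissibility then bounds all later increments of $f$, and the current member of the chain catches up with them.

\medskip

Let $\mathfrak{F}=\bigoplus_{n\geq1}\mathfrak{F}_n\subseteq\Bbbk\langle x,y\rangle$ be the free Lie algebra on $x,y$. Call a word \emph{$d$-sparse} if the positions of any two of its letters $y$ differ by at least $d$. As in \cite{G}, let $\L(n,d)$ be the set of $d$-sparse words of length $n$. The words that are not $d$-sparse span an ideal of $\Bbbk\langle x,y\rangle$; let $R_d$ be its intersection with $\mathfrak{F}$. Then $R_1\subseteq R_2\subseteq\cdots$ are ideals of $\mathfrak{F}$, homogeneous in each of $x$ and $y$.

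\begin{lem}\label{lem:h}
Each of the two families of functions
\[
h_d(n)=\dim\mathfrak{F}_n/(R_d\cap\mathfrak{F}_n)\qquad\text{and}\qquad h_d(n)=|\L(n,d)|-n
\]
has the following properties, for all $d,n\in\mathbb{N}$:
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $1\leq h_{d+1}(n)\leq h_d(n)$;
\item $h_d(1)\leq2$, and $h_d(n)=1$ if $2\leq n\leq d$;
\item $h_d(n)\leq(d+1)^{\lceil n/d\rceil}$;
\item $h_d(n)\geq(d+1)^{n/(4d)}$ if $n\geq 8d$.
\end{enumerate}
\end{lem}

\begin{proof}
Monotonicity in $d$ is clear. The $n+1$ words of length $n$ with at most one $y$ are always $d$-sparse, and for $n\leq d$ there are no others. For $n\geq2$, the part of $\mathfrak{F}_n$ of degree at most one in $y$ is spanned by the non-zero element $[y,x,\dots,x]$. This gives (H1) and (H2).

In both families $h_d(n)\leq|\L(n,d)|$. A $d$-sparse word of length $n$ can be cut into $\lceil n/d\rceil$ segments of length at most $d$, each containing at most one $y$. This gives (H3).

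For (H4), write $n-1=2d(s+1)+r$ with $0\leq r<2d$, so that $s\geq\frac{n}{2d}-2\geq\frac{n}{4d}$. Consider the $(d+1)^s$ words
\[
w=yx^{d-1}yx^d\,(u_1x^d)\cdots(u_sx^d)\,x^r,
\]
where each $u_i$ has length $d$ and contains at most one $y$. They lie in $\L(n,d)$ and contain at least two letters $y$, which proves (H4) for the second family.

Now order words of equal length lexicographically, with $y>x$. We use the following classical property of Lyndon--Shirshov words \cite[Theorem~5.1]{Reu}, which holds over $\mathbb{Z}$: if a word is strictly greater than all of its non-trivial cyclic shifts, then it is the greatest word occurring in some element of $\mathfrak{F}$, with coefficient $1$. Each $w$ above has this property, since it begins with $yx^{d-1}y$, whereas its non-trivial cyclic shifts begin with $x$ or with $yx^d$. The resulting elements of $\mathfrak{F}_n$ have distinct greatest words, and these words are $d$-sparse. So the elements are linearly independent modulo $R_d$, which proves (H4) for the first family.
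\end{proof}

\begin{prop}\label{prop:greedy}
Let $h_1,h_2,\ldots\colon\mathbb{N}\to\mathbb{N}$ satisfy \textup{(H1)--(H4)} and let $f$ be admissible. Then there are a non-decreasing $\delta\colon\mathbb{N}\to\mathbb{N}$ and an increasing $g\colon\mathbb{N}\to\mathbb{N}$ such that $g\approx f$ and
\begin{equation}\label{eq:sandwich}
h_{\delta(n+1)}(n)\leq g'(n)\leq h_{\delta(n)}(n)\qquad\text{for all }n.
\end{equation}
\end{prop}

\begin{proof}
Replacing $f$ by $f+1$, we may assume that $f(n)\geq n+1$. Fix $C\geq2$ and $N_0\geq2$ such that \eqref{eq:adm} holds for all $m\geq n\geq N_0$. For $i\geq1$ put
\[
N_i=C^{2i}N_0,\qquad B_i=\{N_{i-1}+1,\dots,N_i\},\qquad\sigma_i(d)=\sum_{n\in B_i}h_d(n).
\]

\smallskip
\noindent\emph{Step I: the construction.}
We define $g'$ and $\delta$ block by block, together with integers $d_0\leq d_1\leq\cdots$, so that
\begin{equation}\label{eq:below}
d_i\leq N_i\qquad\text{and}\qquad g(N_i)\leq f(N_i).
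\end{equation}
Put $d_0=N_0$, and let $\delta(n)=d_0$ and $g'(n)=h_{d_0}(n)$ for $n\leq N_0$. By (H2), $g(N_0)\leq N_0+1\leq f(N_0)$.

Let $i\geq1$ and put $b_i=f(N_i)-g(N_{i-1})$. By the induction hypothesis and (H2),
\begin{equation}\label{eq:budget}
b_i\geq f(N_i)-f(N_{i-1})\geq|B_i|=\sigma_i(N_i).
\end{equation}
Hence there is a least integer $d_i\geq d_{i-1}$ with $\sigma_i(d_i)\leq b_i$, and $d_i\leq N_i$. If $d_i=d_{i-1}$, we put $\delta(n)=d_i$ and $g'(n)=h_{d_i}(n)$ for all $n\in B_i$.

If $d_i>d_{i-1}$, we call $i$ \emph{critical}. In this case
\begin{equation}\label{eq:critical}
\sigma_i(d_i)\leq b_i<\sigma_i(d_i-1).
\end{equation}
Start from the values $h_{d_i}(n)$, $n\in B_i$. Going from left to right, raise them one unit at a time to the values $h_{d_i-1}(n)$, and stop when their sum is $b_i$. Let $g'(n)$ be the resulting values. Thus there is $t\in B_i$ such that, on $B_i$,
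\[
g'(n)=h_{d_i-1}(n)\ \ (n<t),\qquad h_{d_i}(t)\leq g'(t)\leq h_{d_i-1}(t),\qquad g'(n)=h_{d_i}(n)\ \ (n>t).
\]
For $n\in B_i$ put $\delta(n)=d_i-1$ if $n\leq t$, and $\delta(n)=d_i$ if $n>t$. By construction,
\begin{equation}\label{eq:exact}
g(N_i)=f(N_i)\qquad\text{for every critical }i.
\end{equation}

In both cases \eqref{eq:below} holds. On $B_i$ the function $\delta$ is non-decreasing with values in $[d_{i-1},d_i]$, so it is non-decreasing on $\mathbb{N}$. At the point $t$ of a critical block, \eqref{eq:sandwich} holds because $\delta(t)=d_i-1$ and $\delta(t+1)\geq d_i$. At every other point $g'(n)=h_{\delta(n)}(n)$, and \eqref{eq:sandwich} follows from (H1). In particular $g$ is increasing. For $n\in B_i$, \eqref{eq:below} gives
\[
g(n)\leq f(N_i)\leq f(C^2n).
\]

\smallskip
\noindent\emph{Step II: the lower bound.}
Suppose first that no index is critical. Then $g'=h_{d_0}$ grows at least exponentially by (H4), while $f$ is exponentially bounded by \eqref{eq:adm} with $n=N_0$. So $f(n)\leq g(Kn)$ for some $K$ and all large $n$, as required.

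Otherwise, we claim that for every $i$ beyond the first critical index,
\begin{equation}\label{eq:catch}
f(N_i)\leq g(N_{i+4}).
\end{equation}
Let $j$ be the largest critical index with $j\leq i+4$. If $j\geq i$, then \eqref{eq:exact} gives $f(N_i)\leq f(N_j)=g(N_j)\leq g(N_{i+4})$.

Assume now that $j<i$. Put $d=d_j=d_{i+4}$, so that $2\leq d\leq N_j$, and put $e=\lceil N_j/(d-1)\rceil$. Then $e\leq4N_j/d$ and $N_j\leq(d-1)e\leq d^e$. By \eqref{eq:budget}, \eqref{eq:critical} and (H3),
\[
f(N_j)-f(N_{j-1})<\sigma_j(d-1)\leq N_jd^e\leq d^{8N_j/d}.
\]
Apply \eqref{eq:adm} with $n=N_{j-1}$ and $m=N_i$. Since $C^2N_{j-1}=N_j$, we get
\[
f(N_i)-f(N_j)\leq f(N_i)-f(CN_{j-1})\leq\bigl(d^{8N_j/d}\bigr)^{CN_i/N_{j-1}}=d^{8C^3N_i/d}.
\]
On the other hand, $i+4$ is not critical and $N_{i+4}\geq8d$. As $C^5\geq32$, (H4) gives
\[
g'(N_{i+4})=h_d(N_{i+4})\geq(d+1)^{C^8N_i/(4d)}\geq d^{8C^3N_i/d}.
\]
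Together with $g(N_j)=f(N_j)$, this yields $g(N_{i+4})\geq g(N_j)+g'(N_{i+4})\geq f(N_i)$, which proves \eqref{eq:catch}.

For $n\in B_i$ with $i$ large we conclude that $f(n)\leq g(N_{i+4})\leq g(C^{10}n)$. Hence $f\approx g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fine}]
(a)$\Rightarrow$(b). Since $f$ is unbounded, $L$ is infinite-dimensional. Apply Corollary \ref{cor:nec} and Lemma \ref{lem:adm}(1).

\smallskip
(b)$\Rightarrow$(a). Apply Proposition \ref{prop:greedy} to the first family of Lemma \ref{lem:h}. By \eqref{eq:sandwich}, for every $n$ there is a subspace $K_n\subseteq\mathfrak{F}_n$ of codimension $g'(n)$ such that
\[
R_{\delta(n)}\cap\mathfrak{F}_n\subseteq K_n\subseteq R_{\delta(n+1)}\cap\mathfrak{F}_n.
\]
We may choose $K_n$ to be spanned by elements homogeneous in each of $x$ and $y$. Since
\[
[\mathfrak{F}_1,K_n]\subseteq R_{\delta(n+1)}\cap\mathfrak{F}_{n+1}\subseteq K_{n+1},
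\]
the sum $\bigoplus_nK_n$ is an ideal. The Lie algebra $L=\mathfrak{F}/\bigoplus_nK_n$ is graded by the multidegree in its two generators, and $\gamma_L=g\approx f$.

\smallskip
(b)$\Rightarrow$(c),(d). Apply Proposition \ref{prop:greedy} to the second family. By \eqref{eq:sandwich}, there are sets of words $\mathcal{X}_n$ with
\[
\L(n,\delta(n+1))\subseteq\mathcal{X}_n\subseteq\L(n,\delta(n)),\qquad|\mathcal{X}_n|=g'(n)+n.
\]
A subword of length $n$ of a word in $\mathcal{X}_{n+1}$ is $\delta(n+1)$-sparse, and so lies in $\mathcal{X}_n$. Thus $\bigcup_n\mathcal{X}_n$ is hereditary. Its monomial algebra has growth function $g(n)+\binom{n+1}{2}\approx f(n)+n^2$, which is (d). For $n\leq m\leq2n$, a word of length $m$ is determined by its prefix and suffix of length $n$. Hence $g'(m)\leq|\mathcal{X}_m|\leq|\mathcal{X}_n|^2$, which is (c).

\smallskip
(c)$\Rightarrow$(b). Put $G(n)=g(n)+3\binom{n+1}{2}$. For $n\leq m\leq2n$,
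\[
G'(m)\leq(g'(n)+n)^2+6n\leq(g'(n)+3n)^2=G'(n)^2.
\]
Parts (3), (2) and (1) of Lemma \ref{lem:adm} show in turn that $G$, $g$ and $f$ are admissible.

\smallskip
(d)$\Rightarrow$(b). Every finitely generated associative algebra satisfies $\gamma_A'(m)\leq\gamma_A'(n)^2$ for $n\leq m\leq2n$ \cite[Proposition~2.1]{BZ}. Parts (3), (1) and (2) of Lemma \ref{lem:adm} show in turn that $\gamma_A$, $f(n)+n^2$ and $f$ are admissible.
\end{proof}

\subsection{Submultiplicativity and super-polynomial gaps}
We now pass to bi-Lipschitz equivalence.

\begin{proof}[Proof of Theorem \ref{thm:coarse}]
Finite-dimensional Lie algebras account for the bounded functions. Let $\gamma$ be the growth function of an infinite-dimensional Lie algebra, so that $\gamma(1)\geq2$, and put
\[
F(n)=\min_{1\leq j\leq n}\gamma(j)^{n/j}\leq\gamma(n).
\]
We have $F(n+1)=\min\{\gamma(n+1),F(n)^{1+1/n}\}$ and $\gamma(n+1)\geq F(n)+1$. By Fact \ref{fact}, $\lceil F\rceil$ is increasing and submultiplicative.

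We check that $\gamma(n)\leq\gamma(j)^{6n/j}$ for all $j\leq6n$. This is clear if $j\geq n$. If $2\leq j<n$, put $p=\lfloor j/2\rfloor\geq j/3$; Theorem \ref{thm:ineq} gives $\gamma(n)\leq\gamma(2p)^{2n/p}\leq\gamma(j)^{6n/j}$. If $j=1$, the same theorem gives $\gamma(n)\leq(1+\gamma(1))^{2n}\leq\gamma(1)^{4n}$. Thus $\gamma(n)\leq F(6n)$, and $\gamma\approx\lceil F\rceil$.

Conversely, let $f$ be increasing and submultiplicative, and put
\[
g(n)=f(n)+\sum_{j=1}^n\left\lceil\frac{\sqrt{f(j)}}{j}\right\rceil.
\]
Since $f(n)\geq n$ and $\sum_{j\leq n}1/j\leq2\sqrt n$, we have $f\leq g\leq4f$. Since $\sum_{n<j\leq4n}1/j\geq1$, we have $g(4n)-g(n)\geq\sqrt{f(n)}$. For $m\geq n\geq4$, submultiplicativity now gives
\[
g(m)\leq4f(n)^{\lceil m/n\rceil}\leq f(n)^{3m/n}\leq\bigl(g(4n)-g(n)\bigr)^{6m/n}.
\]
So $g$ is admissible, and Theorem \ref{thm:fine} provides a Lie algebra $L$ with $\gamma_L\approx g\sim f$.
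\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) By Theorem \ref{thm:fine}, there is an associative algebra $A$ with $\gamma_A(n)\approx\gamma_L(n)+n^2$. By assumption, $\gamma_L(n)+n^2\sim\gamma_L(n)$.

(2) Choose an integer $q\geq2$ such that $f(m)\leq m^q$ for all $m\geq2$. By \eqref{eq:Bern}, $f$ is admissible with $C=q$.

(3) Put $N_1=1$, and for $i\geq2$ choose $N_i>g(N_{i-1})$ with $g(N_i)\geq N_i^i$. Define
\[
f(n)=g(N_i)+n-N_i\qquad(N_i\leq n<N_{i+1}).
\]
Then $f\leq g$, the function $f$ is increasing, and $f(N_i-1)\leq2N_i$. Suppose that $f$ is bi-Lipschitz equivalent to the growth function of a Lie algebra. By Theorem \ref{thm:coarse}, there are an increasing submultiplicative $F$ and an integer $K$ with $f(n)\leq KF(Kn)$ and $F(n)\leq Kf(Kn)$ for all $n$. Take $n=\lfloor(N_i-1)/K\rfloor$. For large $i$ we have $N_i\leq2Kn$, and so
\[
N_i^i\leq f(N_i)\leq KF(2K^2n)\leq KF(n)^{2K^2}\leq K(2KN_i)^{2K^2}.
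\]
This fails as $i\to\infty$.
\end{proof}

\section{Jordan algebras and superalgebras}\label{sec:Jordan}

In this section $\operatorname{char}\Bbbk\neq2$, and we prove Theorem \ref{thm:super}.

\medskip

\noindent\emph{Proof Sketch.}
The multiplication operators of a Jordan superalgebra $J$ generate a Lie superalgebra spanned by multiplications and derivations. A derivation is determined by its values on the generators, so this Lie superalgebra is not much larger than $J$. We apply Proposition \ref{prop:key} to the semidirect product of a suitable finitely generated subalgebra with $J$. For the converse we use the Jordan double of a Lie algebra.

\medskip

\begin{proof}[Proof of Theorem \ref{thm:super}]
Lie algebras are Lie superalgebras, and the growth functions of infinite-dimensional Lie superalgebras are admissible by Corollary \ref{cor:nec}. In view of Theorem \ref{thm:fine}, only Jordan superalgebras remain to be considered.

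\smallskip
\noindent\emph{Step I: a Lie superalgebra of comparable size.}
Let $J$ be an infinite-dimensional finitely generated Jordan superalgebra. We may assume that $J=\bigoplus_{i\geq1}J_i$ is graded and generated by $J_1$. Put $r=\dim J_1$, and let $T_a$ be the operator of left multiplication by $a$. We use two standard consequences of the linearized Jordan identity \cite[Chapter~I]{Jac}. Being multilinear, they hold in superalgebras with the usual signs. For homogeneous $a,b,c$, the supercommutator $[T_a,T_b]$ is a superderivation, and
\begin{equation}\label{eq:Jordan}
T_{(ab)c}=\pm T_{ab}T_c\pm T_{bc}T_a\pm T_{ac}T_b\pm T_aT_cT_b\pm T_bT_cT_a.
\end{equation}
By \eqref{eq:Jordan} and induction on the degree, every $T_w$ lies in the associative algebra generated by the $T_a$ with $a\in J_1\cup J_2$. Every monomial is obtained, up to sign, by applying multiplication operators to a generator. Hence
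\begin{equation}\label{eq:span}
J\text{ is spanned by the elements }T_{a_1}\cdots T_{a_t}(v),\quad t\geq0,\ a_i\in J_1\cup J_2,\ v\in J_1.
\end{equation}

Let $\mathfrak{d}_i$ be the span of the superderivations of $J$ that raise degrees by $i$. Restriction to $J_1$ embeds $\mathfrak{d}_i$ in $\operatorname{Hom}(J_1,J_{i+1})$. Since $[\partial,T_a]=T_{\partial(a)}$ for every superderivation $\partial$, the space $\bigoplus_{i\geq1}(T_{J_i}+\mathfrak{d}_i)$ is a graded Lie superalgebra of operators on $J$. Let $H$ be its subalgebra generated by $T_{J_1}+T_{J_2}$. Form the semidirect product $G=H\ltimes J$, in which $J$ is an abelian ideal, graded by $G_i=H_i\oplus J_i$. By \eqref{eq:span}, $G$ is generated by $G_1+G_2$. Moreover,
\begin{equation}\label{eq:compare}
\dim J_i\leq\dim G_i\leq2\dim J_i+r\dim J_{i+1}.
\end{equation}

\smallskip
\noindent\emph{Step II: admissibility.}
By \eqref{eq:span}, $J_i=J_1J_{i-1}+J_2J_{i-2}$ for $i\geq3$. As $J$ is infinite-dimensional, no two consecutive components vanish. So $f(n)=\gamma_J(2n)$ is increasing, and $f\approx\gamma_J$.

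Let $m>n\geq r+3$ and put $W=f(4n)-f(n)\geq r+3$. By \eqref{eq:compare},
\[
1+\sum_{i=2n+1}^{4n+2}\dim G_i\leq1+(r+2)\bigl(\gamma_J(4n+3)-\gamma_J(2n)\bigr)\leq1+(r+2)W\leq W^2.
\]
Apply Proposition \ref{prop:key} to $G$, with $c=2$ and with $2n+1$ and $2m$ in place of $n$ and $m$. We obtain
\[
f(m)-f(n)\leq\sum_{i=2n+1}^{2m}\dim G_i\leq(W^2)^{4m/(2n+1)}\leq W^{4m/n}.
\]
Thus $f$ is admissible.

\smallskip
\noindent\emph{Step III: realization.}
We recall Shestakov's Jordan double, without its unit, from \cite[\S2 and Lemma~3.1]{PS}. Let $L$ be a Lie algebra graded by the multidegree in a finite generating set $X$, and let $\bar L$ be a copy of $L$. Then $J=L\oplus\Bbbk\bar1\oplus\bar L$ is a Jordan superalgebra with even part $L$ and odd part $\Bbbk\bar1\oplus\bar L$, whose only non-zero products are
\[
a\bullet\bar1=\bar1\bullet a=\bar a,\qquad\bar a\bullet\bar b=[a,b]\qquad(a,b\in L).
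\]
It is generated by $X\cup\{\bar1\}$ and graded by the degree in these generators, with $L_n$ in degree $3n-2$ and $\bar L_n$ in degree $3n-1$. Hence $\gamma_J(3n)=2\gamma_L(n)+1$.

Let $f$ be admissible. Multiplication by $2$ need not preserve the $\approx$-class of a function, so we first halve $f$. The function $p(n)=\lceil f(2n)/2\rceil$ is increasing, and
\[
f(2n)\leq2p(n)+1\leq f(2n+2).
\]
Thus $2p+1\approx f$. Parts (1) and (2) of Lemma \ref{lem:adm} show in turn that $2p+1$ and $p$ are admissible. The proof of Theorem \ref{thm:fine} gives a multigraded Lie algebra $L$ with $\gamma_L\approx p$. Its double satisfies $\gamma_J\approx2\gamma_L+1\approx2p+1\approx f$.
\end{proof}

Jordan algebras are Jordan superalgebras with zero odd part. So Theorems \ref{thm:super} and \ref{thm:fine} give the following.

\begin{cor}\label{cor:Jordan}
For every infinite-dimensional finitely generated Jordan algebra $J$ there is a finitely generated associative algebra $A$ such that $\gamma_J(n)+n^2\approx\gamma_A(n)$.
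\end{cor}

When $\gamma_J\succeq n^2$, this recovers the equivalence $\gamma_J\sim\gamma_A$ of \cite[Theorem~1.2]{G}. It gives the finer conclusion $\gamma_J\approx\gamma_A$ whenever $\gamma_J(Kn)-\gamma_J(n)\geq n^2$ for some $K$ and all large $n$. We do not determine whether every Jordan algebra of super-linear growth has this property, which would be a version for increments of the gap theorem of Mart\'inez and Zelmanov \cite{MZ}.

\subsection*{Comparing the two equivalence relations}
Theorem \ref{thm:coarse} becomes false if $\sim$ is replaced by $\approx$, so submultiplicativity cannot replace the conditions of Theorem \ref{thm:fine}. For associative algebras this phenomenon was found in \cite{GHow}. Criterion \eqref{eq:adm} gives a short example in our setting.

Put $F(1)=3$. Given integers $n_2<n_3<\cdots$ with $n_{i+1}>2i^2n_i$, let $F(n+1)=F(n)+1$ if $n$ lies in one of the intervals $[n_i,i^2n_i)$, and let $F(n+1)=F(n)^{1+1/n}$ otherwise. By Fact \ref{fact}, $f=\lceil F\rceil$ is increasing and submultiplicative. Between these intervals $F(n)^{1/n}$ is constant, so $F(n_i)=\lambda_i^{n_i}$, where $\lambda_i>1$ depends only on $n_2,\dots,n_{i-1}$. We may therefore choose the $n_i$ successively so that $F(n_i)>(i^2n_i)^{2i^3}$. Put $m=2i^2n_i$ and $t=F(i^2n_i)\geq3$. Then $F(m)=t^2$, and
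\[
f(m)-f(in_i)\geq t^2-t-1\geq t>(i^2n_i)^{2i^3}\geq\bigl(f(i^2n_i)-f(n_i)\bigr)^{im/n_i}.
\]
So \eqref{eq:adm} fails at $n=n_i$ for $C=i$, and hence for every $C\leq i$. Thus $f$ is not admissible. It is bi-Lipschitz equivalent to the growth function of a Lie algebra, but is not $\approx$-equivalent to any such function.

\end{document}
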